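# A Jury Theorem for Network Density and Sequential Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential social learning with binary actions on arbitrary random networks with independent neighborhoods. Agents may use any symmetric rules that imitate neighbors and retain some response to private information. If no predecessor is observed with probability above $q$, then the majority of any $k$ agents is wrong with probability exponentially small in $\min\{k,1/q\}$. The bound depends neither on the size of society nor on any other feature of the network, and its exponent is tight up to a constant. On uniform random networks, we show that naive mislearning has an exact exponential rate in $1/q$, so at low densities denser networks learn worse. When the response to private information can vanish, naive agents can fail on arbitrarily sparse networks.

## 1 Introduction

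A large group of people who decide independently is very likely to have a correct majority. When they decide in turn and imitate one another, this guarantee disappears, since a few early mistakes can be copied indefinitely (Banerjee, 1992; Bikhchandani, Hirshleifer, and Welch, 1992). Which features of the observation network restore it?

Dasaratha and He (2021) give experimental evidence that density is one such feature. Late movers in their study gain twice as much from social learning on sparse networks as on dense ones. Naive inference predicts this ranking, but the prediction for their binary-action environment rests on a numerical calculation for 40 agents on uniform random networks. Their conclusion raises three further issues: other aspects of network structure, populations that mix different kinds of agents, and partial forms of correlation neglect.

Each of these could plausibly undo the benefit of sparsity. In a large enough society, some communities are almost certain to herd on the wrong action. Binary choices can turn a slight local imbalance into unanimity, so a long chain of communities might collect these errors and pass them on.

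In this work, we show that this cannot happen as long as agents retain some response to their private signals. Suppose each agent observes each predecessor with probability at most $q$. The network is otherwise arbitrary, and may have communities, hierarchies, bottlenecks, and unbounded degrees. Each agent may use her own rule, provided it is imitative, treats the two states symmetrically, and responds to the state by a margin $\beta$. Our main result is that the majority of *any* $k$ agents is wrong with probability at most

$$2\exp\left(-\tfrac{1}{8}\beta^2\min\{k,1/q\}\right).$$

Up to constants, this is Condorcet's bound for independent voters, with the size of the jury capped at $1/q$. It applies however late the $k$ agents move. It covers naive agents mixed with any positive share of autarkic agents, as well as agents who partly correct for correlation. It also tolerates a minority who behave arbitrarily, including rational agents.

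We then return to the uniform random networks of the experiment. We prove that the long-run error of naive agents is $\exp(-(I+o(1))/q)$ as $q\to0$, for a constant $I\in(0,\infty)$. Multiplying a small density by any fixed factor above one therefore makes long-run learning worse. This result needs no autarkic agents.

Finally, we show that the response to private information is essential on general networks. For every $q$, we construct a network on which a purely naive society has a wrong majority with probability bounded away from zero, uniformly in $q$.

### 1.1 Related Literature

Our networks are those of Acemoglu, Dahleh, Lobel, and Ozdaglar (2011), who study rational agents. Naive inference is due to Eyster and Rabin (2010). Eyster and Rabin (2014) and Bohren (2016) show that wrong herds arise under broader forms of redundancy neglect. We ask how likely such herds can be.

Golub and Jackson (2010) characterize wise networks under DeGroot updating. Dasaratha and He (2020) characterize correct naive learning with continuous actions. They prove that mislearning increases with density on deterministic weighted networks, and examine random networks by simulation. Both analyses rely on actions being linear in signals, after a change of variables. No such formula is available in our setting.

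Most closely related are two papers on majority rule in Erdős–Rényi graphs. Wan, Xia, Li, and Moscibroda (2016) show that $n$ sequential agents make $\Theta(\log n)$ mistakes in expectation at a link probability of order $1/\log n$. Their estimates already exhibit the scale $e^{-\Theta(1/q)}$ for wrong cascades on that network. Mohan and Prałat (2024) show that asynchronous majority dynamics reach the correct consensus on sparse connected Erdős–Rényi graphs and can fail on dense ones. Other results on majority dynamics assume expansion or symmetry of the graph (Feldman, Immorlica, Lucier, and Weinberg, 2014; Mossel, Neeman, and Tamuz, 2014). Unlike these works, our main theorem fixes neither the network structure nor the decision rule.

Our proof draws on the theory of sharp thresholds (Margulis, 1974; Talagrand, 1993), which Mossel, Neeman, and Tamuz (2014) applied to opinion dynamics. We generate dependent choices from independent uniform variables, as in Graham and Grimmett (2006). We study the random point at which a monotone outcome flips, as in Ahlberg and Steif (2017), and we bound its fluctuations by the entropy method (Boucheron, Lugosi, and Massart, 2013). The new step is to show that low density limits the effect of each agent on this point, regardless of how the network amplifies her action.

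## 2 Theoretical Setting

### 2.1 Model

A state $\omega\in\{0,1\}$ is drawn uniformly. Agents $i=1,2,\dots$ act once each, in order. Agent $i$ receives a private signal $s_i$, sees the actions of a random set $N_i\subseteq\{1,\dots,i-1\}$ of neighbors, and chooses $a_i\in\{0,1\}$. Signals are independent given the state. Neighborhoods are independent of each other, of the signals, and of the state.

The distribution of each $N_i$ is arbitrary. We say the network has *density at most $q$* if

$$\mathbb P[j\in N_i]\le q\qquad\text{for all }j<i.$$

In the *uniform network*, every link forms independently with probability $q$.

Each agent has a *rule* that maps her signal, her neighborhood, her neighbors' actions, and an independent private type into an action. For $x\in\{0,1\}^{i-1}$, let $\pi_i^\omega(x)$ be the probability that $i$'s rule selects action 1 when the state is $\omega$ and her predecessors have played $x$. This probability averages over her signal, neighborhood, and type. Write $\bar x$ for the profile with every action reversed. We make three assumptions, each for all $i$ and $x$.

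**Assumption 1 (Imitation).** *The functions $\pi_i^0$ and $\pi_i^1$ are nondecreasing in each coordinate.*

**Assumption 2 (Symmetry).** *$\pi_i^1(x)=1-\pi_i^0(\bar x)$.*

**Assumption 3 (Responsiveness).** *$\pi_i^1(x)-\pi_i^0(x)\ge2\beta$, for a constant $\beta>0$.*

We also let some agents ignore their rules. Each agent is independently *unrestricted* with probability $\alpha\ge0$. An unrestricted agent may act in any way, even using knowledge of the state and of everything that has happened so far. Define the *margin*

$$b=(1-\alpha)\beta-\alpha/2.$$

When there are no unrestricted agents, $b=\beta$.

### 2.2 Naive, Autarkic, and Rational Behavior

Our leading examples use the signals of the experiment, $s_i\sim\mathcal N(2\omega-1,\sigma^2)$. Let $\lambda_i=2s_i/\sigma^2$ be the log-likelihood ratio of the signal, and let $p=\Phi(1/\sigma)$ be the accuracy of following it.

An *autarkic* agent chooses 1 when $\lambda_i>0$. A *naive* agent chooses 1 when

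$$\lambda_i+\ell\sum_{j\in N_i}(2a_j-1)>0. \tag{1}$$

With $\ell=\log\frac{p}{1-p}$, this is the best response to the belief that all neighbors are autarkic. We allow any $\ell>0$, so agents may discount their observations.

More generally, suppose agent $i$ chooses 1 when $\lambda_i+W_i>0$. Here $W_i$ is a nondecreasing function of the observed actions that changes sign when they are all reversed, and it may depend on $N_i$ and on her type. Assumptions 1 and 2 then hold. Assumption 3 holds whenever there are constants $M$ and $\gamma>0$ such that $|W_i|\le M$ with probability at least $\gamma$ after every history. This includes the following societies.

1. Each agent is autarkic with probability $\gamma>0$, and otherwise uses any rule of the above form. Here $\beta=\gamma(p-\frac12)$. Laboratory subjects do tend to underweight social information (Weizsäcker, 2010).
2. All agents are naive and expected neighborhood sizes are at most $d$. Markov's inequality gives $M=2d\ell$ and $\gamma=\frac12$.
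3. Agents correct for redundancy by averaging their observations, or by otherwise capping the total weight they place on them.

Rational agents need not satisfy Assumption 1, since they may anti-imitate (Eyster and Rabin, 2014). They enter our model as unrestricted agents, so our bound holds whatever they believe about the others.

## 3 Results

**Theorem 1.** *Suppose Assumptions 1–3 hold, $b>0$, and the network has density at most $q$. For every set $J$ of $k\ge1$ agents and every $0<r\le b$,*

$$\mathbb P\left[\frac1k\sum_{j\in J}\mathbf 1\{a_j=\omega\}\le\frac12+b-r\right]\le2\exp\left(-\frac{r^2}{8}\min\{k,1/q\}\right).$$

*In particular, a strict majority of $J$ is correct with probability at least $1-2\exp(-b^2\min\{k,1/q\}/8)$.*

All three of our formal results are proved in Appendix A. An agent's neighborhood is independent of her predecessors' actions, so we may take $J$ to be that neighborhood.

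**Corollary 1.** *Under the conditions of Theorem 1, condition on an agent having $k\ge1$ neighbors. If she is rational, she errs with probability at most $2\exp(-b^2\min\{k,1/q\}/8)$. If she is naive, she errs with probability at most*

$$2\exp(-b^2\min\{k,1/q\}/32)+e^{-\ell bk}.$$

*Proof.* A rational agent does at least as well as she would by following the majority of her neighbors. For a naive agent, take $\omega=1$ and $r=b/2$. Outside the event in Theorem 1, the sum in (1) exceeds $bk$. She then errs only if $\lambda_i\le-\ell bk$. This has probability at most $e^{-\ell bk}$, because $\mathbb E[e^{-\lambda_i}\mid\omega=1]=1$. ∎

So on every sparse network, well-connected agents are almost always right, even if they neglect correlation entirely.

### 3.1 Why local herds do not spread

Consider an artificial society in which signals favor neither action, and add a common nudge $t$ to everyone's probability of choosing 1. In state 1, the actual society chooses 1 at least as often as the artificial one does with $t=b$. Now fix all random draws and raise $t$. At some *tipping point* $T$, the jury switches from action 0 to action 1. By symmetry, $T$ has mean zero. We must show that it is rarely comparable to $b$.

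Two facts control $T$ for a large jury. First, reversing one agent's action changes each later agent's choice probability by at most $q$. An extra nudge of $q$ offsets this for all of them at once, so the reversal never gets a chance to be amplified. Hence no agent can move $T$ by more than $q$.

Second, shifting all the random draws by a common amount shifts $T$ by at most that amount. Hence the agents' marginal effects on $T$ sum to at most one, however many agents there are.

Together, these facts make $T$ as concentrated as an average of $1/q$ independent variables.

### 3.2 Tightness

**The exponent.** Take $\alpha=0$, $\beta\le1/8$, and binary signals that are correct with probability $\frac12+2\beta$. The first $1/q$ agents are autarkic. Each later agent observes one of them uniformly at random. She copies this neighbor with probability $\frac12$ and follows her signal otherwise. Assumptions 1–3 hold.

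If fewer than a fraction $\frac12-2\beta$ of the first movers are correct, each later agent is correct with probability below $\frac12$, and a large jury is wrong. By Cramér's theorem, this event has probability $\exp(-(\kappa+o(1))/q)$, where

$$\kappa=4\beta\log\frac{1+4\beta}{1-4\beta}\le36\beta^2.$$

Thus the exponent $\beta^2/q$ is optimal up to a universal constant.

**The share of unrestricted agents.** Suppose every rule ignores neighbors and has accuracy $\frac12+\beta$, while unrestricted agents always choose the wrong action. Each agent is then correct with probability exactly $\frac12+b$. So the condition $b>0$ cannot be weakened.

**Independence of neighborhoods.** In the first example, let all later agents observe the *same* randomly chosen first mover. Every link still has probability at most $q$, but a large jury is wrong whenever that agent is.

## 4 Uniform Random Networks

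Theorem 1 bounds the harm from imitation. To rank two densities, we need the actual rate of mislearning.

Consider the uniform network with Gaussian signals. Each agent is independently autarkic with probability $\gamma\in[0,1)$ and naive otherwise. We assume $\gamma p<\frac12$, so that autarkic agents alone cannot supply a correct majority. The case $\gamma=0$ is the naive model of Dasaratha and He (2021). Let $e_n(q)$ be the probability that agent $n$ errs, given that she is naive.

**Theorem 2.** *There is a constant $I=I(\sigma,\ell,\gamma)\in(0,\infty)$ such that*

$$\lim_{q\to0}q\log\liminf_{n\to\infty}e_n(q)=\lim_{q\to0}q\log\limsup_{n\to\infty}e_n(q)=-I.$$

*Consequently, for every $\rho>1$,*

$$\frac{\liminf_n e_n(\rho q)}{\limsup_n e_n(q)}\to\infty\qquad\text{as }q\to0.$$

The experiment compares densities in the ratio $\rho=3$. Theorem 2 establishes the predicted ranking for this and every other ratio, once the densities are small. It holds for all $\ell>0$, so no fixed discount on observed actions eliminates wrong herds.

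The intuition is that society's course is decided by a number of agents of order $1/q$. A wrong herd requires a sustained run of bad luck among them. The constant $I$, defined in (3) below, is the least relative entropy of such a run.

## 5 Societies without Autarkic Agents

A naive agent with very many neighbors who agree almost never follows her signal. So a purely naive society can violate Assumption 3. Theorem 2 shows that sparsity still protects such a society on the uniform network. On general networks it does not.

**Proposition 1.** *Suppose signals are Gaussian and all agents are naive. There is $c>0$, depending only on $\sigma$ and $\ell$, with the following property. For every $q\in(0,1)$ and every $k$, there is a network of density at most $q$ and a set of at least $k$ agents whose majority is wrong with probability at least $c$.*

The construction uses a long sequence of communities, each of which herds wrongly with a tiny probability. Their opinions are merged one at a time. Each merger is evenly balanced, and a small group resembling the royal family of Bala and Goyal (1998) breaks the tie. When this group is wrong, a single wrong community anywhere in the sequence determines the final outcome.

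Now make each agent autarkic with any fixed probability $\gamma>0$. By Theorem 1, the error of large juries on these same networks becomes exponentially small in $1/q$.

## 6 Concluding Discussion

Our main result gives density a special role in social learning. Once all links are unlikely and agents retain some response to their signals, no other feature of the network makes a wrong majority likely. The same is true of the form that imitation takes. A platform can therefore secure accurate majorities by capping how often any one user's action is shown, without knowing the social structure or how users reason about it.

The proof uses density only to show that no single action changes another agent's choice probability by more than $q$. Theorem 1 therefore also covers deterministic networks with rules that have this property.

We close with three limitations. First, our bounds are informative for small $q$, and we do not prove that naive error is monotone over the whole range $0<q\le1$. Second, Theorem 1 covers rational agents only while their share keeps $b$ positive. Third, Proposition 1 uses correlation among the links within a neighborhood. We do not know whether purely naive agents satisfy a bound like Theorem 1 on all networks with independent links and unbounded expected degrees.

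# Appendix

## A Proofs

The assumptions treat the two states symmetrically, so we condition on $\omega=1$ throughout.

### A.1 Proof of Theorem 1

Let $n=\max J$ and $\delta=\max\{q,1/k\}$. Define

$$\psi_i(x)=\frac\alpha2+(1-\alpha)\frac{\pi_i^1(x)+\pi_i^0(x)}2 .$$

These functions have four properties.

- **(a)** $\psi_i$ is nonnegative and nondecreasing, by Assumption 1.
- **(b)** $\psi_i(\bar x)=1-\psi_i(x)$, by Assumption 2.
- **(c)** Changing one coordinate $x_j$ changes $\psi_i$ by at most $q$. Indeed, for a fixed signal, type, and neighborhood, the rule's choice can change only if $j\in N_i$.
- **(d)** $\psi_i(x)+b\le(1-\alpha)\pi_i^1(x)$, by Assumption 3. So $\psi_i(x)+b$ is at most 1, and it is a lower bound on the probability that $a_i=1$ after the history $x$.

For $t\in\mathbb R$ and $u\in\mathbb R^n$, define recursively

$$x_i(t,u)=\mathbf 1\{u_i<t+\psi_i(x_{<i}(t,u))\},\qquad F(t,u)=t+\frac1k\sum_{j\in J}x_j(t,u)-\frac12 .$$

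By (a) and induction, each $x_i$ is nondecreasing in $t$ and nonincreasing in $u$. So $F$ is strictly increasing in $t$. It is negative for $t<-\frac12$ and positive for $t>\frac12$. Let $T(u)$ be the unique number such that $F(t,u)<0$ for $t<T(u)$ and $F(t,u)>0$ for $t>T(u)$. Write $\mathbf 1$ for the vector of ones.

**Claim 1.** *The function $T$ has the following properties.*

*(i) $T$ is nondecreasing, and $T(u+c\mathbf 1)\le T(u)+c$ for $c\ge0$.*

*(ii) If $u$ and $u'$ differ in one coordinate, then $|T(u)-T(u')|\le\delta$.*

*(iii) $T(\mathbf 1-u)=-T(u)$.*

*Proof.* (i) Monotonicity holds because $F$ is nonincreasing in $u$. By induction, $x_i(t+c,u+c\mathbf 1)=x_i(t,u)$ for all $i$. Hence $F(t+c,u+c\mathbf 1)=F(t,u)+c\ge F(t,u)$.

(ii) Suppose $u$ and $u'$ differ only in coordinate $j$. We show by induction that

$$x_i(t+\delta,u')\ge x_i(t,u)\qquad\text{for all }i\ne j.$$

Let $y'=x_{<i}(t+\delta,u')$ and $y=x_{<i}(t,u)$. By the inductive hypothesis, $y'\ge y$ except possibly in coordinate $j$. By (a) and (c), $\psi_i(y')\ge\psi_i(y)-q$. So $t+\delta+\psi_i(y')\ge t+\psi_i(y)$. Since $u_i'=u_i$, this completes the induction.

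It follows that $F(t+\delta,u')\ge F(t,u)+\delta-1/k\ge F(t,u)$. Thus $T(u')\le T(u)+\delta$, and we may exchange $u$ and $u'$.

(iii) Exclude the finitely many $t$ for which $u_i=t+\psi_i(x)$ for some $i$ and $x$. For all other $t$, property (b) and induction give $x_i(-t,\mathbf 1-u)=1-x_i(t,u)$. Hence $F(-t,\mathbf 1-u)=-F(t,u)$. ∎

From now on, $u$ is uniformly distributed on $[0,1]^n$.

**Claim 2.** *For every $t>0$, $\mathbb P[T\ge t]\le\exp(-t^2/\delta)$.*

*Proof.* By Claim 1(i), $T$ is 1-Lipschitz in the supremum norm. It is therefore differentiable almost everywhere, and the same part of the claim gives

$$\partial_jT\ge0,\qquad\sum_{j=1}^n\partial_jT\le1 .$$

Fix $\theta>0$ and put $Z=e^{\theta T}$. Write $\operatorname{Ent}(Z)=\mathbb E[Z\log Z]-\mathbb E[Z]\log\mathbb E[Z]$. A subscript $j$ means that we integrate over $u_j$ only. We use the tensorization of entropy for independent coordinates (Boucheron, Lugosi, and Massart, 2013, Chapter 4):

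$$\operatorname{Ent}(Z)\le\sum_j\mathbb E[\operatorname{Ent}_j(Z)].$$

Fix all coordinates but $u_j$. Let $Z_0$ and $Z_1$ be the values of $Z$ at $u_j=0$ and $u_j=1$, so that $Z_0\le Z\le Z_1$. A random variable's standard deviation is at most half its range. So Jensen's inequality and Cauchy–Schwarz give

$$\operatorname{Ent}_j(Z)\le\operatorname{Cov}_j(Z,\log Z)\le\tfrac14(Z_1-Z_0)(\log Z_1-\log Z_0).$$

Claim 1(ii) gives $\log Z_1-\log Z_0\le\theta\delta$. The fundamental theorem of calculus gives $Z_1-Z_0=\theta\,\mathbb E_j[Z\,\partial_jT]$. Summing over $j$,

$$\operatorname{Ent}(Z)\le\frac{\theta^2\delta}4\,\mathbb E\Big[Z\sum_j\partial_jT\Big]\le\frac{\theta^2\delta}4\,\mathbb E[Z].$$

With $\Lambda(\theta)=\log\mathbb E[e^{\theta T}]$, this says $(\Lambda(\theta)/\theta)'\le\delta/4$. As $\theta\to0$, the ratio $\Lambda(\theta)/\theta$ tends to $\mathbb E[T]$, which is zero by Claim 1(iii). Hence $\Lambda(\theta)\le\theta^2\delta/4$. Markov's inequality with $\theta=2t/\delta$ proves the claim. ∎

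We now compare with the actual society. Generate its actions by setting $a_i=1$ when $u_i$ is below the conditional probability that $a_i=1$ given the earlier actions. By (a), (d), and induction, $a_i\ge x_i(b,u)$ for all $i$, almost surely.

Set $t=3r/8<b$, and define

$$\zeta_j=\mathbf 1\{t\le u_j-\psi_j(x_{<j}(t,u))<b\}.$$

Given $u_{<j}$, this is the indicator that $u_j$ lies in a subinterval of $[0,1]$ of length $b-t$. So the $\zeta_j$ are independent Bernoulli variables with mean $b-t$. When $\zeta_j=1$, we have $x_j(t,u)=0$ and $x_j(b,u)=1$. Therefore

$$a_j\ge x_j(t,u)+\zeta_j .$$

If $T<t$, the average of $x_j(t,u)$ over $J$ exceeds $\frac12-t$. If in addition the average of $\zeta_j$ over $J$ exceeds $b-t-r/4$, then the average of $a_j$ exceeds

$$\tfrac12+b-2t-r/4=\tfrac12+b-r.$$

By Claim 2 and Hoeffding's inequality, the probability that either condition fails is at most

$$\exp\left(-\frac{9r^2}{64\delta}\right)+\exp\left(-\frac{kr^2}8\right)\le2\exp\left(-\frac{r^2}{8\delta}\right).\qquad∎$$

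### A.2 Proof of Theorem 2

Let $D_n=\sum_{i\le n}(2a_i-1)$. Define $X(qn)=qD_n$ and interpolate linearly. Given the past, $D_{n+1}-D_n$ has mean $m_q(qn,qD_n)$, where

$$m_q(\tau,x)=\gamma(2p-1)+(1-\gamma)\,\mathbb E[\operatorname{sgn}(\lambda+\ell S)].$$

Here $\lambda$ is a signal's log-likelihood ratio. The variable $S$ is the difference of two independent binomials, with $(\tau+x)/(2q)$ and $(\tau-x)/(2q)$ trials and success probability $q$.

For $|x|\le\tau$, define $m(\tau,x)$ in the same way using Poisson variables with means $(\tau\pm x)/2$. The function $m$ is Lipschitz, is nondecreasing in $x$, and satisfies $|m|<1$. Poisson approximation gives $|m_q-m|\le2q\tau$.

Let

$$g(z)=\gamma(2p-1)+(1-\gamma)(2\Phi(z)-1).$$

This function is strictly increasing, with $g(-\infty)=2\gamma p-1<0$ and $g(0)\ge0$. So it has a unique zero $z_*\le0$.

The variable $S$ has mean $x$. Its variance is $(1-q)\tau$ in the binomial case and $\tau$ in the Poisson case. By the Berry–Esseen theorem, uniformly in $x$,

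$$m(\tau,x)-g(x/\sqrt\tau)\to0\ \text{ as }\tau\to\infty,\qquad m_q(\tau,x)-g(x/\sqrt\tau)\to0\ \text{ as }\tau\to\infty\text{ and }q\to0. \tag{2}$$

We first show that herds persist once $X$ is well away from the curve $z_*\sqrt\tau$.

**Claim 3.** *There are $c,\tau_0,q_0>0$ such that the following holds for $q\le q_0$ and $\tau=qn\ge\tau_0$. After any history with $X(\tau)\ge(z_*+2)\sqrt\tau$, we have $\liminf_iD_i/i\ge c$ with probability at least $1-e^{-c\sqrt\tau/q}$. After any history with $X(\tau)\le(z_*-2)\sqrt\tau$, we have $\limsup_iD_i/i\le-c$ with at least the same probability.*

*Proof.* By (2), we can choose the constants so that, after time $\tau_0$, $m_q\ge2c$ on and above the curve $(z_*+1)\sqrt\tau$ and $m_q\le-2c$ on and below the curve $(z_*-1)\sqrt\tau$. Enlarge $\tau_0$ so that both curves have slope at most $c$ in absolute value.

In the first case, put $Y(\tau')=X(\tau')-X(\tau)-c(\tau'-\tau)$ at multiples $\tau'\geq\tau$ of $q$. Stop when $X$ first falls below the upper curve. By Hoeffding's lemma, the stopped process $e^{-cY/q}$ is a supermartingale. So with probability at least $1-e^{-c\sqrt\tau/q}$, the stopped process $Y$ stays above $-\sqrt\tau$. On this event,

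$$X(\tau')>(z_*+1)\sqrt\tau+c(\tau'-\tau)\ge(z_*+1)\sqrt{\tau'} .$$

So the process never stops, and it grows at rate at least $c$. The second case is symmetric. ∎

Call a 1-Lipschitz function $\varphi$ with $\varphi(0)=0$ a *path*. Its *cost* on $[0,H]$ is

$$C_H(\varphi)=\int_0^HK\big(\varphi'(\tau),m(\tau,\varphi(\tau))\big)\,d\tau,$$

where

$$K(v,m)=\frac{1+v}2\log\frac{1+v}{1+m}+\frac{1-v}2\log\frac{1-v}{1-m}.$$

Pinsker's inequality and the chi-squared bound give

$$\tfrac12(v-m)^2\le K(v,m)\le\frac{(v-m)^2}{1-m^2}.$$

**Claim 4.** *For fixed $H$, as $q\to0$, $X$ satisfies a large deviation principle with speed $1/q$ on the compact space of paths on $[0,H]$ with the uniform metric. Its rate function is the lower semicontinuous function $C_H$.*

*Proof.* For a fair random walk, Mogulskii's theorem gives this principle with rate $\int_0^HK(\varphi',0)\,d\tau$ (Dembo and Zeitouni, 1998, Theorem 5.1.2). On $[0,H]$, $m$ is Lipschitz and bounded away from $\pm1$, and $m_q\to m$ uniformly. So the likelihood ratio of our process to the fair walk is $\exp((G(X)+o(1))/q)$, uniformly over realizations, where

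$$G(\varphi)=\int_0^H\Big[\frac{1+\varphi'}2\log(1+m(\tau,\varphi))+\frac{1-\varphi'}2\log(1-m(\tau,\varphi))\Big]d\tau .$$

Uniform convergence of paths implies weak convergence of their derivatives, so $G$ is bounded and continuous. Tilting a large deviation principle by such a function subtracts it from the rate (den Hollander, 2000, Theorem III.17). The resulting rate is $C_H$. ∎

Define

$$I=\inf\{C_H(\varphi):H\ge\tau_0,\ \varphi(H)<(z_*-3)\sqrt H\} \tag{3}$$

and

$$I_H=\inf\{C_H(\varphi):\varphi(H)\le(z_*+3)\sqrt H\}.$$

The path $\varphi(\tau)=-\tau$ shows that $I<\infty$.

Fix $q$. By Chebyshev's inequality, a naive agent's conditional error probability tends to 0 when $\liminf_i D_i/i>0$, and tends to 1 when $\limsup_i D_i/i<0$. Apply Claim 3 at the first multiple of $q$ after $H$, and then apply Claim 4. For every $H\ge\tau_0$, we obtain

$$-I\le\liminf_{q\to0}q\log\liminf_ne_n(q)\le\limsup_{q\to0}q\log\limsup_ne_n(q)\le-\min\{I_H,c\sqrt H\}. \tag{4}$$

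It remains to show that $I_H>0$ for large $H$ and that $\liminf_{H\to\infty}I_H\ge I$. Both steps use a deterministic version of Claim 3.

**Claim 5.** *Fix $\eta>0$ and $B<\infty$. There are $c',s_0>0$ such that the following holds whenever $s\ge s_0$ and $\varphi$ has cost at most $B$ on $[s,H]$.*

*(i) If $\varphi(s)\ge(z_*+\eta)\sqrt s$, then $\varphi(\tau)\ge\varphi(s)+c'(\tau-s)-B/c'$ on $[s,H]$.*

*(ii) If $\varphi(s)\le(z_*-\eta)\sqrt s$, then $\varphi(\tau)\le\varphi(s)-c'(\tau-s)+B/c'$ on $[s,H]$.*

*Proof.* By (2), choose $c'$ and $s_0$ so that, after time $s_0$, $m\ge2c'$ above the curve $(z_*+\eta/2)\sqrt\tau$ and this curve has slope at most $c'$ in absolute value. Also require $(\eta/2)\sqrt{s_0}>B/c'$. While $\varphi$ is above the curve,

$$\varphi'\ge m-\sqrt{2K}\ge m-c'-K/(2c')\ge c'-K/c' .$$

Integrating gives the inequality in (i) up to the first time $\varphi$ meets the curve. That inequality keeps $\varphi$ strictly above the curve, so it holds on all of $[s,H]$. Part (ii) is symmetric. ∎

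**Claim 6.** *$I_H>0$ for all large $H$.*

*Proof.* The only path of zero cost is the solution $\varphi_0$ of $\varphi_0'=m(\tau,\varphi_0)$. By compactness and lower semicontinuity, it suffices to show that $\varphi_0$ grows linearly.

At $x=0$, $S$ is the difference of two independent Poisson variables with mean $\tau/2$, so it is symmetric. For every $y$, $\mathbb E[\operatorname{sgn}(\lambda+y)]+\mathbb E[\operatorname{sgn}(\lambda-y)]\ge0$. Hence

$$m(\tau,0)\ge(2p-1)\,\mathbb P[S=0].$$

By Chebyshev's inequality, each of the two Poisson variables puts mass at least $3/4$ on a set of at most $1+2\sqrt{2\tau}$ integers. Cauchy–Schwarz then gives

$$\mathbb P[S=0]\ge\frac{9/16}{1+2\sqrt{2\tau}}.$$

Since $m(\tau,0)>0$, the path $\varphi_0$ stays nonnegative, and so $\varphi_0'\ge m(\tau,0)$. Integrating, $\varphi_0(\tau)\ge\eta\sqrt\tau$ for some $\eta>0$ and all large $\tau$. As $z_*\le0$, Claim 5(i) gives linear growth. ∎

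**Claim 7.** *$\liminf_{H\to\infty}I_H\ge I$.*

*Proof.* We show that a path which avoids the correct herd for a long time can be steered cheaply into the wrong one.

Fix $\eta\in(0,1)$ small enough that $|g|\le1/4$ on $[z_*-\eta,z_*+\eta]$. Call $\{(\tau,x):|x-z_*\sqrt\tau|\le\eta\sqrt\tau\}$ the *band*. Apply Claim 5 with $B=I+1$. Choose $s_1\ge\max\{s_0,\tau_0,576\}$ so that $|m|\le1/2$ on the band after time $s_1$.

Let $H$ be large and suppose $I_H<I$, since otherwise there is nothing to show. Take a path $\varphi$ with $\varphi(H)\le(z_*+3)\sqrt H$ and $C_H(\varphi)\le I_H+\eta^2\le B$. Then

$$\varphi(s)<(z_*+\eta)\sqrt s\qquad\text{for all }s\in[s_1,H/2].$$

Otherwise Claim 5(i) would make $\varphi(H)$ at least of order $H$.

The number of disjoint intervals of the form $[L,2L]$ inside $[s_1,H/2]$ grows without bound in $H$. So $\varphi$ has cost at most $\eta^2$ on one of them. On that interval, $w=|\varphi'-m(\tau,\varphi)|$ satisfies $\int w^2\le2\eta^2$.

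Put $\nu=6\eta/\sqrt L\le1/4$. Let $\chi$ equal $\varphi$ up to time $L$, and then solve

$$\chi'=\max\big\{-1,\ \min\{\varphi',m(\tau,\chi)\}-\nu\big\}.$$

The right side is measurable in $\tau$ and Lipschitz in $\chi$, so a solution exists. Stop at the first time $\tau\in[L,2L]$ with $\chi(\tau)\le(z_*-\eta)\sqrt\tau$. We have $\chi'\le\varphi'$, so $\chi\le\varphi$, and both paths lie in the band before this time.

*The path $\chi$ stops by time $2L$.* Suppose not. We have $\varphi'-\chi'\ge\nu$ unless $\varphi'<-1+\nu$. In that exceptional case $w\ge1/4$, so the exceptional times have measure at most $32\eta^2\le L/2$. Hence

$$\varphi(2L)-\chi(2L)\ge\nu L/2=3\eta\sqrt L.$$

This exceeds the width $2\eta\sqrt{2L}$ of the band, a contradiction.

*The detour is cheap.* Since $m(\tau,\chi)\le m(\tau,\varphi)$, we have

$$m(\tau,\chi)-w-\nu\le\chi'\le m(\tau,\chi).$$

So the cost of $\chi$ between time $L$ and the stopping time is at most

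$$\frac43\int_L^{2L}(w+\nu)^2\,d\tau\le\frac83(2\eta^2+36\eta^2)\le102\eta^2 .$$

After the stopping time, continue at zero cost along $\chi'=m(\tau,\chi)$. By Claim 5(ii), $\chi$ decreases linearly, so it eventually falls below $(z_*-3)\sqrt\tau$. Therefore $I\le I_H+103\eta^2$ for all large $H$. Since $\eta$ can be arbitrarily small, the claim follows. ∎

Claim 6 and (4) give $I>0$. Letting $H\to\infty$ in (4) and using Claim 7 shows that both limits equal $-I$. The ratio in the theorem is then $\exp((I(1-1/\rho)+o(1))/q)$, which tends to infinity. ∎

### A.3 Proof of Proposition 1

Choose an integer $h$ with $\ell h>2/\sigma^2$. A naive agent who sees exactly $h$ neighbors, all playing 0, chooses 1 with probability $\frac12-\varepsilon$ for some $\varepsilon>0$. Let $M=\lceil1/q\rceil$, and choose $R$ so that

$$\big(1-(1-p)^{Mh}\big)^R\le\tfrac12 .$$

Agents move in three stages. Each *layer* below has $k$ members, and we will let $k\to\infty$. To *sample* a layer is to observe each of its members independently with probability $q$.

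1. The first movers have no neighbors. They form disjoint groups of size $h$: one group $G_0$, and groups $G_{r,1},\dots,G_{r,M}$ for each $r=1,\dots,R$.
2. Next come layers $A_1,\dots,A_R$. Each member of $A_r$ observes one of the groups $G_{r,1},\dots,G_{r,M}$, chosen uniformly.
3. Set $B_1=A_1$. Last come layers $B_2,\dots,B_R$. Each member of $B_r$ observes $G_0$ with probability $q$, samples $A_r$ with probability $(1-q)/2$, and samples $B_{r-1}$ with probability $(1-q)/2$.

Neighborhoods are drawn independently, and the density is at most $q$.

Call a layer *misled* if at most a fraction $\frac12-\varepsilon q/2$ of its members choose 1. Let $E_0$ be the event that everyone in $G_0$ chooses 0. For $r\ge1$, let $E_r$ be the event that everyone in $G_{r,1},\dots,G_{r,M}$ chooses 0.

On $E_r$, the members of $A_r$ independently choose 1 with probability $\frac12-\varepsilon$. So $A_r$ is misled with conditional probability $1-o(1)$.

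If an agent samples a misled layer, the sum in (1) has mean at most $-\varepsilon q^2k$ and variance at most $k$. She therefore chooses 1 with probability $o(1)$, uniformly over misled profiles.

Now take any history before $B_r$ in which $E_0$ holds and at least one of $A_r$ and $B_{r-1}$ is misled. The members of $B_r$ act independently given this history, and each chooses 1 with probability at most

$$q\left(\tfrac12-\varepsilon\right)+\frac{1-q}2+o(1)=\frac12-\varepsilon q+o(1).$$

By Hoeffding's inequality, $B_r$ is misled with conditional probability $1-o(1)$.

The number of layers is fixed, and the events $E_0,\dots,E_R$ are independent. So

$$\liminf_{k\to\infty}\mathbb P[B_R\text{ is misled}]\ge\mathbb P\big[E_0\cap(E_1\cup\dots\cup E_R)\big]\ge\tfrac12(1-p)^h .$$

A misled layer has a wrong majority, so the proposition holds with $c=(1-p)^h/3$. ∎
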